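\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Lf}{\mathcal L}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Minimal faithful representations in higher step]{Minimal faithful representations of free nilpotent Lie algebras of step three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
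Let $\Lf_{r,k}$ be the free $k$-step nilpotent Lie algebra of rank $r$ in characteristic zero, and let $\mu(\Lf_{r,k})$ be the least dimension of a faithful representation of it. Cagliero and Rojas computed $\mu(\Lf_{r,2})$. We prove that
$\mu(\Lf_{r,3})=\lceil 2\sqrt{(r^3-r)/3}\,\rceil+\lceil 2\sqrt{r-1}\,\rceil$
for all sufficiently large $r$. For each $k\ge4$ we prove that $\mu(\Lf_{r,k})$ exceeds twice the square root of the dimension of the center by $(2/\sqrt k+o(1))\,r^{k/2-1}$ as $r\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The ground field $\K$ has characteristic zero, and Lie algebras and their representations have finite dimension.

By Ado's Theorem, each Lie algebra $\mathfrak g$ embeds in some $\mathfrak{gl}(n,\K)$. The least such $n$ is denoted by $\mu(\mathfrak g)$. This invariant arises in the study of left-invariant affine structures and in computations with nilpotent groups (see \cite{Bu,BEdG}). Its value is known for abelian Lie algebras \cite{S}, reductive Lie algebras \cite{BM}, current Heisenberg Lie algebras \cite{CR1} and a few other families.

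Let $\Lf_{r,k}$ be the free $k$-step nilpotent Lie algebra of rank $r$. The main theorem of Cagliero and Rojas in \cite{CR} gives
\[
\mu(\Lf_{r,2})=\left\lceil\sqrt{2r(r-1)}\right\rceil+2\qquad(r\ge4).
\]
For higher step they conjectured that $\mu(\Lf_{r,k})\sim2\sqrt{r^k/k}$, and they found upper bounds by computer for $k=3,4$ and $r\le10$. The standard embeddings of free nilpotent groups are much larger, with dimension of order $r^k$ for fixed $k$ (see \cite[\S6.2]{GW}).

Our first result is an exact formula in step three.

\begin{theoremA}
For all sufficiently large $r$,
\[
\mu(\Lf_{r,3})=\left\lceil2\sqrt{\frac{r^3-r}{3}}\,\right\rceil+\left\lceil2\sqrt{r-1}\,\right\rceil .
\]
\end{theoremA}

We have not computed the threshold, and the proof does not cover small ranks. The formula does agree with the bounds found in \cite{CR} for $6\le r\le10$:
\begin{center}
\begin{tabular}{rccccccccc}
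$r$: &2&3&4&5&6&7&8&9&10\\[1mm]
formula of Theorem A: &5&9&13&17&22&27&32&37&43\\[1mm]
upper bound in \cite{CR}: &6&9&14&18&22&27&32&37&43
\end{tabular}
\end{center}

For every higher step we determine the second-order term.

\begin{theoremB}
Fix $k\ge4$. As $r\to\infty$,
\[
\mu(\Lf_{r,k})=\frac{2}{\sqrt k}\,r^{k/2}+\frac{2}{\sqrt k}\,r^{k/2-1}+o\big(r^{k/2-1}\big).
\]
\end{theoremB}

For instance, $\mu(\Lf_{r,4})=r^2+r+o(r)$. We do not obtain the exact value for $k\ge4$. The restriction on $k$ is necessary: by Theorem A, the second term for $k=3$ is $2\sqrt r$ and not $2\sqrt{r/3}$.

\subsection{About the proofs}
Let $d$ be the dimension of the center. As proposed in \cite{CR}, we use block triangular representations in which the center acts through an $a\times b$ corner with $ab\ge d$. The difficulty is to fill this corner with no waste while keeping the intermediate blocks as small as possible.

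A dimension count fills the corner when the intermediate blocks are enlarged by a constant factor. For $k=3$ we remove that factor by an induction through the ranks $3u^2$, at which $d$ is a product of two nearly equal integers. The inductive step uses an expansion property of generic subspaces, proved by a count like the one for dimension expanders in \cite{Re}. For $k\ge4$ we first fill all but a small part of the corner, and apply the dimension count only to that part. This uses a stationarity argument of \AA dlandsvik, Nenashev, and Blomenhofer and Casarotti (see \cite{BC}), and the cyclic structure of the Lie operad \cite{GK}. The lower bounds start from the Schur-type argument also used in \cite{CR}, and they apply to arbitrary representations.

Section 2 contains the tools common to both constructions. The lower bounds are proved in \S3, and the upper bounds in \S4 and \S5.

\section{Preliminaries}

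Let $E$ be a vector space of dimension $r\ge2$, and let $L_i(E)\subset E^{\ot i}$ be the space of Lie elements of degree $i$. Then $\Lf_{r,k}=L_1(E)\oplus\dots\oplus L_k(E)$ has center $Z=L_k(E)$. We always write $d=\dim Z$. Witt's formula gives
\[
\sqrt d=r^{k/2}/\sqrt k+O(1),\qquad\text{and}\qquad d=(r^3-r)/3\ \text{ if }k=3.
\]
We write tensors as words, and use two standard facts \cite{Reu}.
\begin{enumerate}[(L1)]
\item Reversal of words acts on $L_k(E)$ by $(-1)^{k-1}$.
\item Let $E=E'\oplus X$. The elements of $L_k(E)$ of degree one in $X$ are spanned by the brackets $[\cdots[x,y_1],\dots,y_{k-1}]$ with $x\in X$, $y_i\in E'$. They project isomorphically onto $X\ot E'^{\ot(k-1)}$.
\end{enumerate}

A representation of $\Lf_{r,k}$ is faithful if it is faithful on $Z$. For a nilpotent Lie algebra whose center lies in its derived algebra, $\mu$ is attained by a \emph{nilrepresentation}, that is, a representation by nilpotent operators \cite[Theorem 2.4]{CR1}. We also recall that the minimum of $a+b$ over positive integers with $ab\ge n$ is $\lceil2\sqrt n\,\rceil$, and is attained with $|a-b|\le1$.

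All the representations that we construct have the form $W_0\oplus\dots\oplus W_k$ with $EW_i\subset W_{i-1}$ and $EW_0=0$. Any choice of blocks for the generators gives such a representation, and it is faithful when one of certain integer polynomials in the entries is non-zero. So existence over $\mathbb C$ implies existence over $\mathbb Q$. We therefore take $\K=\mathbb C$, except in \S3.

For a linear map $\Phi:E^{\ot k}\to A\ot B$, let $\rk_i\Phi$ be the rank of the associated map
\begin{equation}\label{flat}
E^{\ot(k-i)}\ot B^*\to\Hom(E^{\ot i},A),
\end{equation}
and put $\cost\Phi=\sum_{i=1}^{k-1}\rk_i\Phi$. The cost is subadditive, and it does not increase when $\Phi$ is followed by a map $\alpha\ot\beta$. The next lemma is the usual realization of a noncommutative polynomial by matrices (compare \cite{N}).

\begin{lemma}\label{realize}
If $\Phi$ is injective on $Z$, then $\mu(\Lf_{r,k})\le\dim A+\dim B+\cost\Phi$.
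\end{lemma}

\begin{proof}
Let $W_i$ be the image of \eqref{flat}. Let $x\in E$ map $W_i$ to $W_{i-1}$ by inserting $x$ as the last argument. Then $z\in Z$ sends the image of $\xi\in B^*$ in $W_k$ to $(1\ot\xi)\Phi(z)\in W_0$. Hence the representation is faithful.
\end{proof}

\begin{lemma}\label{count}
Let $\phi_t:W\to W'$ be linear maps depending polynomially on a point $t$ of an affine space. Suppose that $W\setminus\{0\}$ is a finite union of constructible cones $W_i$, and that $\{t:\phi_t(z)=0\}$ has codimension at least $\dim W_i$ for each $z\in W_i$. Then $\phi_t$ is injective for generic $t$.
\end{lemma}

\begin{proof}
The pairs $(t,[z])$ with $[z]\in\mathbb P(W)$ and $\phi_t(z)=0$ form a set of smaller dimension than the affine space.
\end{proof}

Let $I_\tau\in\K^\tau\ot\K^\tau$ denote the identity matrix.

\begin{lemma}\label{spare}
Let $W\subset U\ot U'$ be a subspace, and suppose that
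\[
ab\ge\dim W,\qquad \tau\min(a,b)\ge4(\dim U+\dim U').
\]
Then there are linear maps $\alpha:U\ot\K^\tau\to\K^a$ and $\beta:U'\ot\K^\tau\to\K^b$ such that $z\mapsto(\alpha\ot\beta)(z\ot I_\tau)$ is injective on $W$.
\end{lemma}

\begin{proof}
Assume $a\ge b$. If $z$ has rank $\rho$, then $z\ot I_\tau$ has rank $h=\tau\rho$. The elements of rank $\rho$ in $W$ form a cone of dimension at most
\[
\min\big(ab,\rho(\dim U+\dim U')\big)\le\min(ab,bh/4).
\]
The maps $\alpha$ having rank $s$ on the column space of $z\ot I_\tau$ form a set of codimension $(a-s)(h-s)$. For such $\alpha$, killing $z\ot I_\tau$ imposes $sb$ independent linear conditions on $\beta$. By Lemma \ref{count}, it suffices to check that
\[
(a-s)(h-s)+sb\ge\min(ab,bh/4)\qquad(0\le s\le\min(a,h)).
\]
If $h\ge2a$, then $h-s\ge b$ and the left side is at least $ab$. If $s\ge h/4$, the inequality is clear. In the remaining case $s<h/4<a/2$, and $(a-s)(h-s)\ge3ah/8$.
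\end{proof}

\section{The lower bounds for \texorpdfstring{$\mu(\Lf_{r,k})$}{mu}}

Fix $k\ge3$. Let $V$ be a faithful nilrepresentation of dimension $n=\mu(\Lf_{r,k})$. Writing $E^i$ for the span of the products of $i$ operators from $E$, put
\[
V^i=E^iV,\qquad V_i=\{v\in V:E^iv=0\}.
\]
We have $V_1\subset V^1$, since otherwise $V$ would have a trivial direct summand. Set
\[
M=V^1/V_1,\qquad a=\dim V_1,\qquad m=\dim M,\qquad b=\dim V/V^1,
\]
so that $n=a+m+b$. Passing to $V^*$ exchanges $a$ and $b$.

\begin{lemma}\label{Z0}
The space $Z_0=\{z\in Z:zV^1=0\}$ embeds in $\Hom(V/V^1,V_1)$ and has codimension at most $m^2$ in $Z$. In particular $d\le ab+m^2$.
\end{lemma}

\begin{proof}
For $z\in Z_0$ we have $EzV=zEV=0$, which gives the embedding. Choose vectors $x_1v_1,\dots,x_mv_m$, with $x_i\in E$, that project to a basis of $M$. An element $z\in Z$ lies in $Z_0$ when it kills these vectors. Now $zx_iv_i=x_izv_i\in x_iV^1$, and $\dim x_iV^1\le m$.
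\end{proof}

\begin{lemma}\label{stable}
Let $r\to\infty$ along a sequence on which $n\le(2+o(1))\sqrt d$. Then $a\sim b\sim\sqrt d$, $m=o(\sqrt d)$, and
\[
a+b\ge2\sqrt d-2m^2/\sqrt d,\qquad n\ge2\sqrt d+(1-o(1))m.
\]
\end{lemma}

\begin{proof}
Choose $v\in V$ with $w=\dim Zv$ maximal, and let $Z'=\{z\in Z:zv=0\}$. Then $Z'V\subset Zv$. Indeed, if $z\in Z'$ and $zv'\notin Zv$, then $\dim Z(v+tv')>w$ for generic $t\in\K$. Moreover $Z'$ kills $Zv\oplus\K v$, where the sum is direct by nilpotency. Thus
\[
d\le w+w(n-w-1)=w(n-w),
\]
which forces $w\sim\sqrt d$.

The module $V$ is generated by $b$ vectors, and an element of $Z$ is determined by its values on them. So $d\le bw$ and $b\ge(1-o(1))\sqrt d$. By duality the same holds for $a$. Hence $a\sim b\sim\sqrt d$ and $m=o(\sqrt d)$. The two inequalities follow from $a+b\ge2\sqrt{d-m^2}$.
\end{proof}

\begin{proposition}\label{lowB}
As $r\to\infty$, $\mu(\Lf_{r,k})\ge2\sqrt d+(2-o(1))\sqrt d/r$.
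\end{proposition}

\begin{proof}
We may restrict to those $r$ for which $n\le2\sqrt d+2\sqrt d/r$, so Lemma \ref{stable} applies. By Engel's Theorem there is a submodule $T$ with $V_1\subset T\subset V^1$ and $\dim T/V_1=\lfloor m/2\rfloor$. Put $T'=\{v:Ev\subset T\}$ and $h=r(m+1)/2$. Then
\[
\codim T'\le h,\qquad \dim ET\le h,\qquad ZT'\subset ET.
\]
If $h<\min(a,b)$, this shows that $Z_0$ has codimension at least $(a-h)(b-h)$ in $\Hom(V/V^1,V_1)$. That codimension is at most $ab-d+m^2=o(d)$. So in every case $h\ge(1-o(1))\sqrt d$. Hence $m\ge(2-o(1))\sqrt d/r$, and Lemma \ref{stable} finishes the proof.
\end{proof}

For the rest of the section $k=3$. To get an exact bound we must deal with representations in which $V^4\ne0$. Put
\[
M^-=E^2M=(V^3+V_1)/V_1,\qquad M^+=\{u\in M:E^2u=0\}=(V^1\cap V_3)/V_1,
\]
and let $e=\dim M^-$, $e'=\dim M/M^+$. Duality exchanges $e$ and $e'$. Define
\[
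E'=\{y\in E:yM^+\subset M^-\},\qquad
f=\begin{cases}0,&\text{if }V^4=0;\\ \max(e,e',2),&\text{if }V^4\ne0.\end{cases}
\]
In both cases $e,e'\le f$.

\begin{lemma}\label{Eprime}
We have $f\le m$ and
\[
\codim E'\le(m-f)^2/4,\qquad \dim L_3(E')\le6nf^2,\qquad \dim E'\le1+6f^2.
\]
\end{lemma}

\begin{proof}
Let $N=\{u\in EM:Eu=0\}$. Each $y\in E$ induces a map
\[
M^+/(M^+\cap EM)\to N/(N\cap M^-),
\]
which is zero exactly when $y\in E'$. Let $q$ and $p$ be the dimensions of the source and the target. Since $q\le m-\dim EM$ and $p\le\dim EM-e$, we have $p+q\le m-e$. Since $q\le m-e'-\dim N$ and $p\le\dim N$, we have $p+q\le m-e'$. If $V^4\neq0$, then $M^-\ne0$, so $N\ne EM$ and $N\cap M^-\ne0$. In that case $p\le\dim EM-2$ and $p+q\le m-2$. Thus $p+q\le m-f$, which proves the first two assertions.

Next let $u=xyzv$, with $x,y,z\in E$ and $v\in V$. For $w\in E$, the bracket $[[[w,x],y],z]$ acts as zero, and its only word beginning with $w$ is $wxyz$. Therefore
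\[
Eu\subset xV^3+yV^3+zV^3,\qquad\text{and so}\qquad\dim Eu\le3e.
\]
Modulo $V_1$, the space $V^3$ is spanned by $e$ such vectors $u$. It follows that $\dim V^4\le3e^2$, and that $\{y\in E:yV^3=0\}$ has codimension at most $3e^2$. Dually, $V_4\subset V$ and $\{y\in E:yV\subset V_3\}\subset E$ have codimension at most $3e'^2$.

For $x,w\in E$ and $y\in E'$ we have
\[
wV_4\subset V^1\cap V_3,\qquad y(V^1\cap V_3)\subset V^3+V_1,\qquad x(V^3+V_1)\subset V^4.
\]
So $L_3(E')$ maps $V_4$ into $V^4$, and $\dim L_3(E')\le n(\dim V^4+\codim V_4)\le6nf^2$.

Finally, $E''=\{y\in E':yV^3=0,\ yV\subset V_3\}$ has codimension at most $6f^2$ in $E'$. The middle inclusion above shows that any product of three elements of $E''$ is zero. By faithfulness $\dim E''\le1$.
\end{proof}

\begin{proposition}\label{lowA}
For large $r$, $\mu(\Lf_{r,3})\ge\lceil2\sqrt d\,\rceil+\lceil2\sqrt{r-1}\,\rceil$.
\end{proposition}

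\begin{proof}
We may restrict to those $r$ for which $n$ is at most the right side. Lemma \ref{stable} gives $m\le(2+o(1))\sqrt r$, and then $a+b\ge2\sqrt d-o(1)$. Hence
\begin{equation}\label{loseone}
a+b\ge\lceil2\sqrt d\,\rceil-1.
\end{equation}
By Lemma \ref{Eprime}, $\dim L_3(E')=O(r^{5/2})$, so $\dim E'=o(r)$ and $(m-f)^2/4\ge r-o(r)$. Consequently $m\sim2\sqrt r$ and $f=o(m)$. The same lemma gives
\begin{equation}\label{key}
r-1\le(m-f)^2/4+6f^2.
\end{equation}

If $V^4=0$, then $Z=Z_0$, so $a+b\ge\lceil2\sqrt d\,\rceil$. Also $m\ge\lceil2\sqrt{r-1}\,\rceil$ by \eqref{key}, and we are done.

If $V^4\ne0$, then $2\le f=o(m)$, and so
\[
(m-1)^2-(m-f)^2=(f-1)(2m-f-1)\ge fm/2\ge24f^2.
\]
Now \eqref{key} gives $m\ge\lceil2\sqrt{r-1}\,\rceil+1$. Adding \eqref{loseone} completes the proof.
\end{proof}

\section{The upper bound for \texorpdfstring{$\mu(\Lf_{r,3})$}{step three}}

Given a linear map $Y:E\to P\ot Q$ and $z\in E^{\ot3}$, write
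\[
z^Y=(1\ot Y\ot1)(z)\in(E\ot P)\ot(Q\ot E).
\]

\begin{definition}
A tuple $(r;a,p,q,b)$ is \emph{admissible} if there are spaces $A,P,Q,B$ of dimensions $a,p,q,b$ and linear maps
\[
\alpha:E\ot P\to A,\qquad Y:E\to P\ot Q,\qquad\beta:Q\ot E\to B
\]
such that $z\mapsto(\alpha\ot\beta)(z^Y)$ is injective on $L_3(E)$.
\end{definition}

In this case $\mu(\Lf_{r,3})\le a+p+q+b$ by Lemma \ref{realize}. Admissibility is preserved by increasing $p$ or $q$ and, by (L1), by reversing $(a,p,q,b)$. Theorem A follows from Proposition \ref{lowA} and the next result.

\begin{theorem}\label{upA}
Let $r\to\infty$ along a sequence of tuples $(r;a,p,q,b)$ with
\[
ab\ge d,\qquad a\sim b\sim\sqrt d,\qquad pq\ge r-1,\qquad p\sim q.
\]
Then all but finitely many of these tuples are admissible.
\end{theorem}

We need two lemmas. In the first, $Y$ is allowed a one-dimensional kernel; this accounts for the term $r-1$.

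\begin{lemma}\label{detect}
Let $E=E_0\oplus X$ and $\ker Y=\K x_0$, with $0\ne x_0\in X$. If $z\in L_3(E)$ and the component of $z^Y$ in $X\ot P\ot Q\ot E$ is zero, then $z\in L_3(E_0)$.
\end{lemma}

\begin{proof}
Take a basis of $E$ that is adapted to the decomposition and contains $x_0$. Let $x$ be a basis vector and let $E'$ be the span of the others. Then $L_3(E)=L_3(E')+[[x,E'],E]$. For $y\in E'$, the component of $[[x,y],w]$ in $x\ot E'\ot E$ is $xyw$ if $w\in E'$, and is $2xyx$ if $w=x$. So a Lie element with zero component in $x\ot E'\ot E$ does not involve $x$. Apply this to $z$, first with $x=x_0$ and then with the other basis vectors of $X$.
\end{proof}

\begin{lemma}\label{expand}
Let $X,P,Q$ have dimensions $n,p,q$, with $p,q\ge24$, and let $g$ be an integer with $0.8n\le g\le0.9n$. There are subspaces $\hat C\subset X^*\ot P^*$ and $\hat D\subset X^*\ot Q^*$, of dimensions $gp$ and $gq$, such that for all subspaces $C'\subset\hat C$ and $D'\subset\hat D$,
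\[
\dim(C'\ot Q^*+D'\ot P^*)\ge npq\Big(\theta+\frac{\theta(1-\theta)}{135}\Big),
\quad\text{where }\theta=\frac{\dim C'}{2gp}+\frac{\dim D'}{2gq}.
\]
The sum is taken in $X^*\ot P^*\ot Q^*$.
\end{lemma}

\begin{proof}
Write $n=(1+\nu)g$, so that $1/9\le\nu\le1/4$. Choose generic $g$-dimensional subspaces $C_1,\dots,C_p,D_1,\dots,D_q$ of $X^*$. We claim that every subspace $W\subset D_l$, of dimension $yg$ say, satisfies
\begin{equation}\label{design}
\frac1p\sum_{i=1}^p\rho_i\ge\nu y+\frac{y(1-y)}{20},\qquad\text{where }\rho_ig=\dim(W+C_i)/C_i.
\end{equation}
For fixed $W$, prescribing the $\rho_i$ is a condition of codimension $g^2\sum_i(y-\rho_i)(\nu-\rho_i)$ on $(C_i)$. The Grassmannian of possible $W$ has dimension $g^2y(1-y)$. By genericity and convexity, the mean $\rho$ of the $\rho_i$ therefore satisfies
\[
(y-\rho)(\nu-\rho)\le y(1-y)/p.
\]
If \eqref{design} failed, we would have $y-\rho>(\frac34-\frac1{20})y$ and $\nu-\rho>(\frac19-\frac1{20})(1-y)$. This is impossible for $p\ge24$. So the claim holds, as does its analogue with $C$ and $D$ exchanged.

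Fix bases $(\xi_i)$ of $P^*$ and $(\zeta_l)$ of $Q^*$, and put $\hat C=\bigoplus C_i\ot\xi_i$ and $\hat D=\bigoplus D_l\ot\zeta_l$. The pairs $(C',D')$ of given dimensions that violate the lemma form a projective variety. It is stable under the torus that rescales the $\xi_i$ and the $\zeta_l$. By Borel's fixed point theorem, it suffices to treat
\[
C'=\bigoplus C_i'\ot\xi_i,\qquad D'=\bigoplus D_l'\ot\zeta_l,\qquad C'_i\subset C_i,\quad D'_l\subset D_l.
\]
Put $x_i=\dim C'_i/g$ and $y_l=\dim D'_l/g$. With bars denoting means, $\theta=(\bar x+\bar y)/2$. Define
\[
v=\tfrac12\Big(\overline{x(1-x)}+\overline{y(1-y)}\Big),\qquad
\Sigma=\frac1{gpq}\sum_{i,l}\dim(C_i'+D_l').
\]
The dimension to be estimated is $gpq\Sigma$.

By \eqref{design}, $\Sigma\ge\bar x+\nu\bar y+\overline{y(1-y)}/20$. Averaging with the symmetric inequality gives
\begin{equation}\label{first}
\Sigma-(1+\nu)\theta\ge v/20.
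\end{equation}
On the other hand $\dim(C'_i\cap D'_l)\le g\min(x_i,y_l,1-\nu)$. For $0\le x\le y\le1$,
\[
\min(x,1-\nu)\le(1-\nu)x+x(1-x)\le(1-\nu)xy+2x(1-x).
\]
Hence $\Sigma\ge2\theta-(1-\nu)\bar x\bar y-4v$. Since $\bar x\bar y\le\theta^2$, we obtain
\begin{equation}\label{second}
\Sigma-(1+\nu)\theta\ge\tfrac34\theta(1-\theta)-4v.
\end{equation}
Adding $80$ times \eqref{first} to \eqref{second} yields $\Sigma-(1+\nu)\theta\ge\theta(1-\theta)/108$. The lemma follows because $1+\nu\le5/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upA}]
Fix a sufficiently small absolute constant $\delta>0$. For $\lambda\ge1$, let $S(\lambda)$ be the assertion of the theorem with the conditions on $p,q$ replaced by
\[
pq\ge\lambda(r-1),\qquad \min(p,q)\ge(1-2\delta)\max(p,q).
\]
It suffices to prove $S(1)$.

For $\lambda\ge400$ we have $p,q\ge14\lceil\sqrt r\,\rceil$ when $r$ is large. Embed $E$ in a tensor product of two spaces of dimension $\lceil\sqrt r\,\rceil$. This embeds $L_3(E)$ in a product $U\ot U'$ with $\dim U=\dim U'=r\lceil\sqrt r\,\rceil$. Since $14>8\sqrt3$, Lemma \ref{spare} applies with $\tau=14$ and proves $S(\lambda)$.

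It remains to show that $S((1+\delta/10)\lambda)$ implies $S(\lambda)$. Consider a sequence as in $S(\lambda)$. We may assume $q\ge p$, so that
\[
q\ge\sqrt{r-1},\qquad p\ge\sqrt{(1-2\delta)(r-1)}.
\]
From now on $r$ is large. We write $x\approx y$ for $x/y=1+O(\delta)$, with an absolute implied constant, and put $\omega=r^{3/2}/\sqrt3$.

\medskip\noindent
\textbf{Step 1: a smaller admissible tuple.} Define
\[
u=\big\lfloor(1-\delta)\sqrt{r/3}\big\rfloor,\quad j=3u^2,\quad a_0=(j-1)u,\quad b_0=(j+1)u,\quad t=\big\lfloor1.8\,\delta\sqrt{r-1}\big\rfloor.
\]
Then $a_0b_0=(j^3-j)/3$ exactly. The pair $p,q-t$ still satisfies the ratio condition, and
\[
p(q-t)\ge(1-1.8\delta)\lambda(r-1)\ge(1+\delta/10)\lambda j.
\]
By hypothesis, $(j;a_0,p,q-t,b_0)$ is admissible. Put
\[
n=r-j,\qquad c_1=a-a_0,\qquad c_2=b-b_0,\qquad c=c_1+c_2.
\]
Then $a_0\le b_0\le\omega$, $a_0\approx\omega$, and
\begin{equation}\label{sizes}
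n\approx2\delta r,\qquad c_1\approx c_2\approx3\delta\omega\approx\tfrac{\sqrt3}2n\sqrt r,\qquad nr^2/c\approx\omega.
\end{equation}

\medskip\noindent
\textbf{Step 2: the additional rows and columns.} Write $E=E_0\oplus X$ and $Q=Q_0\oplus Q'$, with $\dim E_0=j$ and $\dim Q'=t$. We fix compatible bases of $E$, $P$ and $Q$, and regard the dual of a coordinate subspace as a subspace of the dual. Consider the irreducible variety of triples $(Y,C,D)$, where
\[
Y(E_0)\subset P\ot Q_0,\qquad C\subset X^*\ot P^*,\qquad D\subset(Q_0\ot E_0)^\perp\subset Q^*\ot E^*,
\]
and $\dim C=c_1$, $\dim D=c_2$. For subspaces $C'\subset C$ and $D'\subset D$, put $\kappa=\dim C'+\dim D'$ and
\[
Z(C',D')=\{z\in Z:\ z^Y\text{ is killed by }C'\ot Q^*\ot E^*+E^*\ot P^*\ot D'\}.
\]
This space contains $L_3(E_0)$. Let $Z_1=[[X,E_0],E_0]$ and $\eta=1/300$. We claim that a generic triple has the following properties.
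\begin{enumerate}[(i)]
\item For some $\alpha_0:E\ot P\to\K^{a_0}$ and $\beta_0:Q\ot E\to\K^{b_0}$, the map $z\mapsto(\alpha_0\ot\beta_0)(z^Y)$ is injective on $L_3(E_0)$.
\item The map $Z\to(C\ot D)^*$ given by evaluation at $z^Y$ is surjective.
\item Whenever $\kappa\le c/2$, the codimension of $Z_1\cap Z(C',D')$ in $Z_1$ is at least $(1+\eta)\kappa\omega$.
\item Whenever $\kappa\ge c/2$, we have $\dim Z(C',D')/L_3(E_0)\le(1-\eta)(c-\kappa)\omega$.
\end{enumerate}
Each property is open; for (iii) and (iv) this uses the completeness of Grassmannians. So we may verify each one at a different triple. Property (i) is supplied by Step 1.

\smallskip
\emph{A triple satisfying} (ii). Take $P_1\subset P$ of dimension $\lceil c_1/n\rceil\approx\frac{\sqrt3}2\sqrt r$. Since $\frac{\sqrt3}2\cdot1.8<2$ and $\sqrt3<1.8$, we have $t\dim P_1\le n$ and $c_2\le tj$. We can therefore choose
\[
Y(E_0)=0,\quad Y(X)=P_1\ot Q',\quad C\subset X^*\ot P_1^*,\quad D\subset Q'^*\ot E_0^*.
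\]
By (L1) and (L2), $Z$ projects onto $X\ot X\ot E_0$, and this space maps onto $(C\ot D)^*$.

\smallskip
For the other two properties we use the following observation. Suppose that $Y(E)\subset P_1\ot Q_1$, $C'\subset X^*\ot P_1^*$ and $D'\subset Q_1^*\ot X^*\cong X^*\ot Q_1^*$. Let
\[
H=(C'\ot Q_1^*+D'\ot P_1^*)^\perp\subset X\ot P_1\ot Q_1.
\]
By (L1), an element $z\in Z$ lies in $Z(C',D')$ if and only if the component of $z^Y$ beginning with $X$ lies in $H\ot E$.

\smallskip
\emph{A triple satisfying} (iii). Take $P_1\subset P$ and $Q_1\subset Q_0$, both of dimension $p_1=\lfloor(1-3\delta)\sqrt r\rfloor$. As $p_1^2\le j$, we can arrange $Y(E_0)=P_1\ot Q_1$ and $Y(X)=0$. Apply Lemma \ref{expand} to $X,P_1,Q_1$ with $g=\lceil\max(c_1,c_2)/p_1\rceil\approx\frac{\sqrt3}2n$, and choose $C\subset\hat C$, $D\subset\hat D$.

If $\kappa\le c/2$, then $\theta=\kappa/(2gp_1)\le1/2$. By (L2), $Z_1$ projects isomorphically onto $X\ot E_0\ot E_0$. Using \eqref{sizes}, we see that the codimension in (iii) is
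\[
j\codim H\ge jnp_1^2\,\theta\big(1+\tfrac1{270}\big)\ge(1-O(\delta))\big(1+\tfrac1{270}\big)\kappa\omega\ge(1+\eta)\kappa\omega.
\]

\smallskip
\emph{A triple satisfying} (iv). Put $p_1=\min(p,\lceil\sqrt r\,\rceil)$ and $q_1=\lceil(r-1)/p_1\rceil$. Then $p_1\approx q_1\approx\sqrt r$, $q_1\le q$, and
\[
p_1(q_1-t)\ge(1-1.8\delta-o(1))r\ge j.
\]
Take $P_1\subset P$ and $Q'\subset Q_1\subset Q$ of dimensions $p_1$ and $q_1$. Embed $E_0$ in $P_1\ot(Q_1\cap Q_0)$, and extend this to a map $Y:E\to P_1\ot Q_1$ whose kernel is a line in $X$. Apply Lemma \ref{expand} with $g=\lfloor\min(c_1/p_1,c_2/q_1)\rfloor\approx\frac{\sqrt3}2n$, and choose $C\supset\hat C$, $D\supset\hat D$.

Given $C',D'$ with $\kappa\ge c/2$, form $\theta$ and $H$ from $C'\cap\hat C$ and $D'\cap\hat D$. Then $1-\theta\le(1+O(\delta))(c-\kappa)/c$, and in particular $\theta\ge\frac12-O(\delta)$. Lemmas \ref{detect} and \ref{expand} give
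\begin{align*}
\dim Z(C',D')/L_3(E_0)&\le r\dim H\le rnp_1q_1(1-\theta)\big(1-\tfrac\theta{135}\big)\\
&\le(1+O(\delta))\big(1-\tfrac1{270}\big)(c-\kappa)\omega\le(1-\eta)(c-\kappa)\omega.
\end{align*}
This proves the claim.

\medskip\noindent
\textbf{Step 3: the dimension count.} Fix a triple satisfying (i)--(iv). Let $W$ be the kernel of $Z/L_3(E_0)\to(C\ot D)^*$. By (ii), and because $\dim L_3(E_0)=a_0b_0$,
\[
\dim W=d-a_0b_0-c_1c_2\le c_1b_0+c_2a_0.
\]
The space $W$ contains the image of $Z_1$. Indeed, for $z\in Z_1$, the component of $z^Y$ beginning with $X$ lies in $X\ot P\ot Q_0\ot E_0$.

An element $z\in W$ defines, by contraction with $z^Y$, maps $C\to Q\ot E$ and $D\to E\ot P$. Compose them with $\beta_0$ and $\alpha_0$ respectively, and call the resulting pair $\phi_{\alpha_0,\beta_0}(z)$. Let $W_{\kappa_1,\kappa_2}$ be the cone of non-zero $z$ for which the two contractions have kernels $C',D'$ of dimensions $\kappa_1,\kappa_2$. For such $z$, the condition $\phi_{\alpha_0,\beta_0}(z)=0$ has codimension
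\[
\gamma=(c_1-\kappa_1)b_0+(c_2-\kappa_2)a_0.
\]
The pairs $(C',D')$ vary in a variety of dimension at most $c\min(\kappa,c-\kappa)$. As $\delta$ is small, we have $c\le\eta\omega$ and $c+(1-\eta)\omega\le a_0$.

If $\kappa\le c/2$, then (iii) gives
\[
\dim W_{\kappa_1,\kappa_2}\le c\kappa+\dim W-(1+\eta)\kappa\omega\le c_1b_0+c_2a_0-\kappa\omega\le\gamma.
\]
If $\kappa\ge c/2$, then (iv) gives
\[
\dim W_{\kappa_1,\kappa_2}\le(c-\kappa)\big(c+(1-\eta)\omega\big)\le(c-\kappa)a_0\le\gamma.
\]
By Lemma \ref{count}, $\phi_{\alpha_0,\beta_0}$ is injective for generic $\alpha_0,\beta_0$. Generic $\alpha_0,\beta_0$ also satisfy (i).

Define $\alpha:E\ot P\to\K^{a_0}\oplus C^*$ and $\beta:Q\ot E\to\K^{b_0}\oplus D^*$ by $\alpha_0$, $\beta_0$ and evaluation. Their targets have dimensions $a$ and $b$. If $(\alpha\ot\beta)(z^Y)=0$, then the class of $z$ lies in $W$ and is killed by $\phi_{\alpha_0,\beta_0}$. Hence $z\in L_3(E_0)$, and $z=0$ by (i). So $(r;a,p,q,b)$ is admissible.
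\end{proof}

\section{The upper bound for \texorpdfstring{$\mu(\Lf_{r,k})$, $k\ge4$}{higher step}}

Fix $k\ge4$ and put $w=k-2$. Theorem B follows from Proposition \ref{lowB} and the next result.

\begin{theorem}\label{upB}
As $r\to\infty$, $\mu(\Lf_{r,k})\le2\sqrt d+(2+o(1))\sqrt d/r$.
\end{theorem}

The main point is to compress the middle $w$ tensor factors by a factor close to $k$ without killing any Lie element. The first lemma is the stationarity argument of \cite[\S3]{BC}. We recall its proof in the form that we need.

\begin{lemma}\label{station}
Let $\mathcal V$ be an irreducible module for a group $\Gamma$. Consider a $\Gamma$-stable family of $D$-dimensional subspaces of $\mathcal V$, parametrized by an irreducible variety. The sum of $i$ generic members is direct if $i\le\dim\mathcal V/D-D$, and equals $\mathcal V$ if $i\ge\dim\mathcal V/D+D$.
\end{lemma}

\begin{proof}
Let $S_i$ be the sum of $i$ generic members, and let $T$ be a further generic member. Suppose that $\dim(T\cap S_i)=\dim(T\cap S_{i+1})>0$. Then $T\cap S_i$ is unchanged when a generic summand is added to $S_i$, and hence when one summand is replaced by another generic member. Replacing the summands one at a time, we find a non-zero vector that lies in the generic sum of $i$ members. The vectors with this property form a $\Gamma$-stable subspace, so $S_i=\mathcal V$.

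Thus, once the increments $\dim S_{i+1}-\dim S_i$ fall below $D$, they decrease strictly until $\mathcal V$ is filled. If exactly $i_0$ of them equal $D$, then $S_{i_0+D-1}=\mathcal V$ and $i_0D\le\dim\mathcal V\le(i_0+D-1)D$. Both assertions follow.
\end{proof}

Let $S$ be a set of $k$ elements, and let $R\subset\K^S$ be the span of the differences $e_x-e_y$.

\begin{lemma}\label{scalar}
Given $\epsilon>0$, there are a space $H$ of dimension $h$ and integers $g^-\le g^+$, with $|g^\pm/h^w-2/k|\le\epsilon$, having the following property. For each $T=S\setminus\{x,y\}$ of size $w$, choose generic elements $f_{T,1},f_{T,2},\ldots$ of $(H^*)^{\ot T}$. Consider the subspaces
\[
f_{T,i}\ot(H^*)^{\ot\{x,y\}}\ot(e_x-e_y)\ \subset\ \mathcal V=(H^*)^{\ot S}\ot R.
\]
Their sum over all $T$ and $i\le g^-$ is direct, and their sum over all $T$ and $i\le g^+$ is $\mathcal V$.
\end{lemma}

\begin{proof}
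\textbf{Case $k\ge5$.} The group $\mathrm{GL}(H)^k\rtimes\mathfrak S_k$ acts irreducibly on $\mathcal V$. For a single $i$ and $h\ge\binom k2$, the sum over $T$ is generically direct. To see this, take $f_{T,i}=\xi_T^{\ot T}$ with distinct basis vectors $\xi_T$ of $H^*$, and note that any two of the sets $T$ meet. Now apply Lemma \ref{station} to these sums. Here $D=\binom k2h^2$ and $\dim\mathcal V/D=2h^w/k$. Since $w\ge3$, any large $h$ will do.

\textbf{Case $k=4$.} Take $S=\{1,2,3,4\}$ and $h=g^\pm=2$. The dimensions of the subspaces add up to $48=\dim\mathcal V$, so one spanning example suffices.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $J_{xy}$ act on the two factors of $H^{\ot4}$ other than $x,y$, as follows:
\[
J_{12}:\ \sigma_1\ot\sigma_1,\qquad J_{34}:\ -\sigma_1\ot\sigma_1,\qquad J_{13},J_{24}:\ \sigma_2\ot\sigma_2,\qquad J_{14},J_{23}:\ \sigma_3\ot\sigma_3.
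\]
Let $f_{T,1},f_{T,2}$ be equations for the fixed space of $J_{xy}$. Dually, we must show that if $u_1,\dots,u_4\in H^{\ot4}$ and each $u_x-u_y$ is fixed by $J_{xy}$, then the $u_x$ are all equal.

The involutions $J_1=J_{12}$, $J_2=J_{13}$, $J_3=J_{14}$ anticommute in pairs. The involutions $J_{12}J_{34}$, $J_{13}J_{24}$, $J_{14}J_{23}$ commute with every $J_{xy}$, and their product is $-1$. We may work in one of their joint eigenspaces, with eigenvalues $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put
\[
2v_1=u_1+u_2-u_3-u_4,\quad 2v_2=u_1-u_2+u_3-u_4,\quad 2v_3=u_1-u_2-u_3+u_4.
\]
For $\{i,p,q\}=\{1,2,3\}$, the hypothesis says that $J_i$ fixes $v_p+v_q$ and $\varepsilon_iJ_i$ fixes $v_p-v_q$. So $J_i$ fixes $v_p$ and $v_q$ if $\varepsilon_i=1$, and exchanges them if $\varepsilon_i=-1$.

If all $\varepsilon_i=-1$, then $J_2J_1J_3$ fixes $v_1$ and has square $-1$. Hence $v_1=v_2=v_3=0$. Otherwise we may assume $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,-1)$. Then $J_1v_3=J_2v_3=v_3$, $J_2v_1=v_1$ and $J_1v_1=J_1J_3v_2=-v_1$. Anticommuting involutions have no common eigenvector, so again all $v_i$ vanish.
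\end{proof}

Let $\Lie(S)$ be the space of multilinear Lie elements in the letters $S$. The next lemma makes explicit a tensor decomposition known from \cite{GK}.

\begin{lemma}\label{cyclic}
There are a space $\mathcal G$ and an isomorphism $\Lie(S)^*\cong R\ot\mathcal G^*$ under which, for all $x\ne y$, the coefficients of the $w!$ words $x\cdots y$ form a basis of $(e_x-e_y)\ot\mathcal G^*$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the kernel of the surjection
\[
\bigoplus_{x\in S}\Lie(S\setminus x)\to\Lie(S),\qquad(\ell_x)\mapsto\sum_x[x,\ell_x].
\]
Its dimension is $k(k-2)!-(k-1)!=(k-2)!$. Identify $(\ell_x)\in\mathcal G$ with the tensor $\sum x\ell_x=\sum\ell_xx$, which is invariant under rotation of words. Each projection $\pi_x:\mathcal G\to\Lie(S\setminus x)$ is then injective, hence bijective. So $(u_x)\mapsto\sum[x,\pi_xu_x]$ identifies $\Lie(S)$ with $\mathcal G^S$ modulo the diagonal, whose dual is $R\ot\mathcal G^*$.

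By rotation invariance, the coefficient of a word $x\cdots y$ in $\sum[x,\pi_xu_x]$ equals its coefficient in $u_x-u_y$. By (L1) and (L2), these coefficients are coordinates on $\mathcal G\cong\Lie(S\setminus x)$.
\end{proof}

Let $E_0=\K^n\ot H$ and $r_0=nh$. For any space $F$, the space $\tilde E=E_0\ot F$ is a sum of $n$ copies of $H\ot F$, which we call \emph{colors}. Call a word \emph{rainbow} if its letters have distinct colors. The space $L_k(\tilde E)$ is graded by multisets of colors, and we let $L_k(\tilde E)^{\rm rb}$ be the sum of its rainbow components.

\begin{proposition}\label{window}
Given $\epsilon>0$, there is a space $H$ such that the following holds for all large $n$. Put $\varrho^2=r_0^w/k$. There are subspaces $\Omega^-\subset\Omega^+\subset(E_0^*)^{\ot w}$, with
\[
(1-\epsilon)\varrho^2\le\dim\Omega^-\le\dim\Omega^+\le(1+\epsilon)\varrho^2,
\]
and a basis of $\Omega^-$ whose elements are each supported on one sequence of $w$ distinct colors, such that for every $F$:
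\begin{enumerate}[(a)]
\item the rainbow functionals $\xi\ot(\varphi\ot\chi)\ot\xi'$ are linearly independent on $L_k(\tilde E)^{\rm rb}$, where $\varphi$ runs over this basis, $\chi$ over a basis of $(F^*)^{\ot w}$, and $\xi,\xi'$ over a basis of $\tilde E^*$ adapted to the colors;
\item no non-zero element of $L_k(\tilde E)$ is killed by $\tilde E^*\ot\big(\Omega^+\ot(F^*)^{\ot w}\big)\ot\tilde E^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{scalar} with $\epsilon/k$. For each set $T$ of $w$ colors, choose generic $f_{T,i}\in(H^*)^{\ot T}$, and choose one ordering of $T$ from each pair of mutually reverse orderings. Placing $f_{T,i}$ in a chosen order gives an element of $(E_0^*)^{\ot w}$. Those with $i\le g^-$ are the basis of $\Omega^-$.

Next take a generic subspace $\Theta\subset((\K^n)^{\ot w})^*$ of dimension $k^2n^{w-1}$. For any two colors $c,c'$, at most $k^2n^{w-1}$ color sequences of length $w$ contain $c$, $c'$ or a repetition. So no non-zero vector in their span is killed by $\Theta$. Let $\Omega^+$ be spanned by the elements above with $i\le g^+$, by $\Theta\ot(H^*)^{\ot w}$, and by all functionals supported on a sequence with a repeated color. Then $\dim\Omega^\pm=\frac12g^\pm n^w+O(n^{w-1})$, which gives the dimension bounds.

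The component of $L_k(\tilde E)$ for a set $S$ of $k$ colors is $(H\ot F)^{\ot S}\ot\Lie(S)$. Let $T=S\setminus\{x,y\}$, and let $\tau$ run over the chosen orderings of $T$. By (L1), the coefficients of the words $x\tau y$ and $y\tau x$ are, up to sign, those of the $w!$ words $x\cdots y$. By Lemma \ref{cyclic}, the functionals on this component coming from $f_{T,i}$ thus form a basis of the subspace in Lemma \ref{scalar}, tensored with $(F^*)^{\ot S}\ot\mathcal G^*$. This proves (a). It also shows that an element $z$ killed by the functionals in (b) has no rainbow component.

By the choice of $\Theta$, such a $z$ has no word whose first and last colors differ. It also has no word with a repeated color in the middle $w$ positions. Since $w\ge2$, each remaining component has a color that occurs exactly once, and none of its words begins with that color. It vanishes by (L2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upB}]
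Fix $0<\epsilon\le1/100$, and apply Proposition \ref{window} with $n$ large in terms of $k$ and $\epsilon$. These data stay fixed while $r\to\infty$.

Let $G^-\subset G$ be spaces of dimensions $f-1$ and $f=\lceil\sqrt{r/r_0}\,\rceil$. Choose $E$ as a coordinate subspace with
\[
E^-:=E_0\ot G^-\ot G^-\ \subset\ E\ \subset\ E_0\ot G\ot G.
\]
An $s\times s$ matrix $\phi$ with entries in $(E_0^*)^{\ot w}$ is a map $E_0^{\ot w}\to\K^s\ot\K^s$. Apply it to the middle $w$ factors of $E^{\ot k}$, and split the $2w$ accompanying copies of $G$ into the first $w$ and the last $w$. This gives a map
\[
\Phi_\phi:E^{\ot k}\to(E\ot\K^s\ot G^{\ot w})\ot(G^{\ot w}\ot\K^s\ot E).
\]
Each of the two factors is a sum of $s$ blocks of dimension $u=rf^w$, and $\varrho u\sim\sqrt d$. The tensor $\Phi_\phi$ is a restriction of the tensor product of $\phi$ with identity maps. Hence $\rk_{1+i}\Phi_\phi\le s\,r_0^{\min(i,w-i)}f^{|w-2i|}$ for $0\le i\le w$, and
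\begin{equation}\label{costphi}
\cost\Phi_\phi\le2sf^w+O(f^{w-2}).
\end{equation}

\medskip\noindent
\textbf{Step 1: filling all but a small square.} Put
\[
l=\lceil\epsilon\varrho\rceil,\qquad t=\lceil3\sqrt\epsilon\,\varrho\rceil,\qquad s=\lceil\varrho\rceil+3l,\qquad a=\lceil\sqrt d\,\rceil.
\]
As $\varrho$ is large, $s^2-t^2\le(1-\epsilon)\varrho^2$. Let $\phi$ be zero in its upper left $t\times t$ square, and let its other entries be distinct basis elements of $\Omega^-$. Write the target of $\Phi_\phi$ as $(U_0\oplus U_1)\ot(U_0'\oplus U_1')$, where $U_0$ and $U_0'$ consist of the first $t$ blocks. Choose generic surjections $U_i\to A_i$ and $U_i'\to B_i$, with
\[
\dim A_0=\dim B_0=(t-l)u,\qquad\dim A_1=\dim B_1=a-(t-l)u.
\]
Their kernels have dimension $lu$ for $i=0$, and between $lu$ and $3lu$ for $i=1$. Let $\alpha$ and $\beta$ be the resulting maps to $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$, and put $\Phi_1=(\alpha\ot\beta)\Phi_\phi$. We claim that
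\begin{equation}\label{Lshape}
\Phi_1(Z)=\bigoplus_{(i,j)\ne(0,0)}A_i\ot B_j.
\end{equation}

The inclusion $\subset$ holds by the choice of $\phi$. Call a coordinate of $\Phi_\phi$ outside $U_0\ot U_0'$ \emph{good} if it is rainbow and involves only basis vectors of $E^-$ and $G^-$, and \emph{bad} otherwise. On $L_k(E^-)^{\rm rb}\subset Z$ the bad coordinates vanish, and the good ones are independent by Proposition \ref{window}(a). The number of bad coordinates is at most
\[
(2k/n+o(1))s^2u^2<l^2u^2.
\]
By genericity, every non-zero vector of $A_i^*\subset U_i^*$ or $B_j^*\subset U_j'^*$ has more than $lu$ non-zero coordinates. So every non-zero element of $A_i^*\ot B_j^*$ has more than $l^2u^2$. Hence any non-zero functional on the right side of \eqref{Lshape} involves a good coordinate, and does not vanish on $\Phi_1(Z)$. This proves \eqref{Lshape}.

Since $d\le a^2$, the space $Z'=Z\cap\ker\Phi_1$ satisfies
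\[
\dim Z'\le\dim A_0\cdot\dim B_0.
\]

\medskip\noindent
\textbf{Step 2: filling the small square.} Let $I$ consist of $l$ indices in $\{1,\dots,t\}$ and $3l$ indices in $\{t+1,\dots,s\}$. By genericity, $\alpha$ and $\beta$ are injective on the sum of the blocks with index outside $I$.

List the entries of $\phi$ whose row or column index is in $I$, together with a basis of a complement in $\Omega^+$ to the span of all the entries of $\phi$. The length of this list is at most
\[
8ls+(1+\epsilon)\varrho^2-(s^2-t^2)\le8ls+t^2\le4t^2.
\]
Arrange the list, padded with zeros, in a $2t\times2t$ matrix $\psi$.

The map $\Phi_\psi$ is injective on $Z'$. Indeed, suppose that $z\in Z'$ and $\Phi_\psi(z)=0$. Then $\Phi_\phi(z)$ involves only blocks with index outside $I$, and it is killed by $\alpha\ot\beta$. So $\Phi_\phi(z)=0$. The entries of $\phi$ and $\psi$ span $\Omega^+$, so $z=0$ by Proposition \ref{window}(b).

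Both factors in the target of $\Phi_\psi$ have dimension $2tu$, and $\dim A_0=\dim B_0\ge tu/2$. Lemma \ref{spare} with $\tau=32$ therefore gives a map
\[
\Phi_2=\sum_{\nu=1}^{32}(\alpha_\nu\ot\beta_\nu)\Phi_\psi:\ E^{\ot k}\to A_0\ot B_0
\]
that is injective on $Z'$. By \eqref{Lshape}, $\Phi_1+\Phi_2$ is injective on $Z$. Lemma \ref{realize} and \eqref{costphi} now give
\[
\mu(\Lf_{r,k})\le2a+(2s+128t)f^w+O(f^{w-2})\le2\sqrt d+\big(2+O(\sqrt\epsilon)+o(1)\big)\frac{\sqrt d}{r}.
\]
The constant in $O(\sqrt\epsilon)$ is absolute and $\epsilon$ is arbitrary, so the theorem follows.
\end{proof}

\end{document}
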